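\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Un}{\mathbf{U}}
\DeclareMathOperator{\diam}{diam}
\title{Epimorphisms of compact semilattices and Clifford semigroups are surjective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Epimorphisms are known to be surjective in two basic categories of compact
semigroups: compact groups, by a theorem of Poguntke and Reid, and compact
Lawson semilattices, by a theorem of Hofmann and Mislove. We remove the Lawson
hypothesis from the second theorem, and then extend both theorems to all
compact Clifford semigroups. The extension rests on a Peter--Weyl theorem for
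such semigroups which makes no assumption on their idempotents. For compact
inverse semigroups the corresponding statement is false: we construct an
epimorphism from a compact Lawson semilattice to a non-commutative compact
inverse monoid.
\end{abstract}

\section{Introduction}
For which kinds of compact semigroups is every epimorphism surjective?
In the absence of topology, epimorphisms of groups and of semilattices are
surjective, and Howie and Isbell \cite{HOWIE_ISBELL:1967} proved that so is
every epimorphism of semigroups whose domain is an inverse semigroup. In the
compact setting two answers are classical. Poguntke \cite{POGUNTKE:1970} and
Reid \cite{REID:1970} showed that epimorphisms of compact groups are
surjective. Hofmann and Mislove \cite{HOFMANN_MISLOVE:1975} showed in 1975 that
the same is true of compact \emph{Lawson} semilattices, that is, of the closed
subsemilattices of powers of $([0,1],\min)$. This leaves out the category of
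all compact semilattices, for which, to our knowledge, the question has
remained open. Lawson semilattices cannot serve as test objects there:
Lawson \cite{LAWSON:1970} and Gierz \cite{GIERZ:1987} constructed non-trivial
compact semilattices on which every morphism to a Lawson semilattice is
constant.

We show that epimorphisms of compact semilattices are surjective, and more
generally that epimorphisms of compact Clifford semigroups are. For the latter
we need a supply of morphisms out of such a semigroup. When its idempotents
form a Lawson semilattice, these are provided by Hryniv's embedding into a
product of cones over compact groups \cite{HRYNIV:2007} (see also Banakh and
Pastukhova \cite{BANAKH_PASTUKHOVA:2014}). We prove an embedding theorem that
holds without this restriction. We also show that, in contrast with the
theorem of Howie and Isbell, ``Clifford'' cannot be replaced by ``inverse''.

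We fix some terminology before stating the results; a general reference is
\cite{CHK:1983}. A \emph{compact semigroup} is a non-empty compact Hausdorff
space with a jointly continuous associative multiplication, and a
\emph{morphism} is a continuous homomorphism. Products, non-empty closed
subsemigroups, and quotients by closed congruences of compact semigroups are
compact semigroups. The units of a compact monoid form a compact group.
A semigroup is \emph{inverse} if for each $s$ there is a unique $s^{-1}$ with
$ss^{-1}s=s$ and $s^{-1}ss^{-1}=s^{-1}$. Its idempotents then commute, and so
form a \emph{semilattice}, that is, a commutative semigroup of idempotents.
In a compact inverse semigroup the map $s\mapsto s^{-1}$ has closed graph and
is therefore continuous.

A \emph{Clifford semigroup} is an inverse semigroup whose idempotents are
central. For a compact Clifford semigroup $S$ we write $E$ for its semilattice
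of idempotents. The map
\[
\pi:S\to E,\qquad \pi(s)=ss^{-1}=s^{-1}s,
\]
is a morphism, and its fibres $G_e=\pi^{-1}(e)$ are compact groups. Since a
non-empty closed subsemigroup of a compact group is a subgroup, closed
subsemigroups of $S$ are closed under inversion.

Let $X$ be a compact semigroup, $I$ a closed (possibly empty) ideal of $X$, and
$\Gamma$ a compact group. The \emph{reduced product} $X\times_I\Gamma$
(see \cite{BANAKH_PASTUKHOVA:2014}) is the quotient of $X\times\Gamma$ by the
closed congruence which identifies $(x,\gamma)$ with $(x,\gamma')$ whenever
$x\in I$. It is inverse, or Clifford, when $X$ is. The cone over $\Gamma$
mentioned above is $[0,1]\times_{\{0\}}\Gamma$. We write $\Un(n)$ for the
unitary group and $\|\cdot\|$ for the operator norm. A \emph{representation}
of a compact group is a morphism to some $\Un(n)$, and integrals are taken with
respect to normalized Haar measure.

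Our results are as follows.
\begin{enumerate}[(i)]
\item In the category of compact semilattices, and in that of compact
commutative inverse semigroups, every monomorphism is regular and every
epimorphism is surjective (Theorem \ref{theorem:semilattices}).
\item Every compact Clifford semigroup embeds in a product of reduced products
$E\times_I\Un(n)$ (Theorem \ref{theorem:embedding}).
\item In the category of compact Clifford semigroups, every monomorphism is
regular and every epimorphism is surjective (Theorem \ref{theorem:clifford}).
\item Each non-trivial connected Lie group $G$ gives rise to a compact inverse
monoid $S_G$. The inclusion of the idempotents of $S_G$ is an epimorphism if
and only if the Lie algebra of $G$ has no non-zero homomorphism to any
$\mathfrak u(n)$ (Theorem \ref{theorem:inverse}). In particular, epimorphisms
of compact inverse semigroups need not be surjective.
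\end{enumerate}

\section{Commutative semigroups}
This section is devoted to (i). Let $U$ be a closed subsemigroup of a compact
semigroup $S$. We say that two morphisms $S\to T$ \emph{separate} an element
$x$ from $U$ if they agree on $U$ and differ at $x$.
\begin{lemma}\label{lemma:reduction}
Let $\mathcal C$ be a full subcategory of the category of compact semigroups,
closed under products and non-empty closed subsemigroups. Suppose that for
each $S$ in $\mathcal C$, each non-empty closed subsemigroup $U$ of $S$, and
each $x\in S\setminus U$, there are two morphisms in $\mathcal C$ separating
$x$ from $U$. Then monomorphisms in $\mathcal C$ are regular, and epimorphisms
in $\mathcal C$ are surjective.
\end{lemma}
\begin{proof}
Taking the product of the codomains over all $x\notin U$, we obtain two
morphisms which agree exactly on $U$. If $U$ is the image of an epimorphism,
these morphisms are equal, and so $U=S$. A monomorphism is injective, because
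the two projections of its kernel pair coincide. By compactness it is an
isomorphism onto a closed subsemigroup, and hence an equalizer.
\end{proof}
Call a pseudometric $d$ on a monoid \emph{subinvariant} if
$d(axb,ayb)\leq d(x,y)$ for all $a,b,x,y$. The following standard construction
uses only that the maximum of a continuous function over a compact parameter
space is continuous.
\begin{lemma}\label{lemma:metric}
For a compact monoid $S$ and a continuous map $h:S\to\R$, the formula
\[
d_h(x,y)=\max_{a,b\in S}|h(axb)-h(ayb)|
\]
defines a continuous subinvariant pseudometric with
$d_h(x,y)\geq|h(x)-h(y)|$. The pairs at distance zero form a closed
congruence.\qed
\end{lemma}
For commutative monoids the cokernel pair of $U\subseteq S$ is the quotient of
$S\times S$ by the relations $(av,b)\sim(a,vb)$, where $v\in U$. In the compact
case one has to pass to the least closed congruence containing these pairs.
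We control this congruence by exhibiting a continuous function which respects
the relations. The next lemma can be seen as a quantitative version of the
theorem of Howie and Isbell \cite{HOWIE_ISBELL:1967} that inverse semigroups
are absolutely closed. It does not require commutativity.
\begin{lemma}\label{lemma:balanced}
Let $U$ be a closed submonoid of a compact monoid $S$, and suppose that $U$ is
an inverse semigroup. For each $x\in S\setminus U$ there is a continuous map
$\Phi:S\times S\to\R$ such that
\begin{enumerate}[(a)]
\item $\Phi(av,b)=\Phi(a,vb)$ for all $a,b\in S$ and $v\in U$;
\item $\Phi(x,1)=0$ and $\Phi(1,x)\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a continuous $h:S\to\R$ which vanishes on $U$ and has $h(x)=1$, and let
$d=d_h$. For $a,b\in S$ and $u\in U$ put
\[
D(a,b,u)=d(uu^{-1}b,\,u)+d(auu^{-1}b,\,ab),\qquad
\Phi(a,b)=\min_{u\in U}D(a,b,u).
\]
Since $D$ is continuous and $U$ is compact, $\Phi$ is continuous.

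Let $u,v\in U$ and write $e=uu^{-1}$. As the idempotents of $U$ commute, we
have $(vu)(vu)^{-1}v=vev^{-1}v=ve$. Subinvariance gives
\begin{align*}
D(a,vb,vu)&=d(veb,vu)+d(aveb,avb)\\
&\leq d(eb,u)+d(aveb,avb)=D(av,b,u),
\end{align*}
so that $\Phi(a,vb)\leq\Phi(av,b)$. Similarly
$(v^{-1}u)(v^{-1}u)^{-1}=v^{-1}ev$ and $vv^{-1}ev=ev$, which gives
\begin{align*}
D(av,b,v^{-1}u)&=d(v^{-1}evb,v^{-1}u)+d(aevb,avb)\\
&\leq d(evb,u)+d(aevb,avb)=D(a,vb,u),
\end{align*}
so that $\Phi(av,b)\leq\Phi(a,vb)$. This proves (a). For (b), note that
$D(x,1,1)=0$, while
\[
D(1,x,u)=d(ex,u)+d(ex,x)\geq d(u,x)\geq1
\]
for every $u\in U$.
\end{proof}
We write $S^1$ for the compact monoid obtained by adjoining a new isolated
identity to $S$.
\begin{proposition}\label{prop:commutative}
Let $U$ be a closed inverse subsemigroup of a compact commutative semigroup
$S$. Each $x\in S\setminus U$ is separated from $U$ by two morphisms from $S$
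to a quotient of $S^1\times S^1$.
\end{proposition}
\begin{proof}
Let $\Phi$ be given by Lemma \ref{lemma:balanced} for $U^1\subseteq S^1$ and
$x$. Applying Lemma \ref{lemma:metric} to the compact monoid $S^1\times S^1$
and the map $\Phi$, we obtain a closed congruence. Let $q$ be the quotient
morphism. By commutativity, $q(p)=q(p')$ if and only if $\Phi(pr)=\Phi(p'r)$
for all $r\in S^1\times S^1$. Hence $q(v,1)=q(1,v)$ for $v\in U$ by (a), and
$q(x,1)\neq q(1,x)$ by (b). The required morphisms are $s\mapsto q(s,1)$ and
$s\mapsto q(1,s)$.
\end{proof}
If $S$ is a semilattice, or a commutative inverse semigroup, then so is every
quotient of $S^1\times S^1$. Lemma \ref{lemma:reduction} and Proposition
\ref{prop:commutative} therefore yield:
\begin{theorem}\label{theorem:semilattices}
In the category of compact semilattices, every monomorphism is regular and
every epimorphism is surjective. The same holds in the category of compact
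commutative inverse semigroups.\qed
\end{theorem}

\section{Local representations}
Here we show that an irreducible representation of one of the groups $G_e$ of a
compact Clifford semigroup extends to a neighbourhood of $G_e$, and deduce
(ii).

A subset $V$ of a compact semigroup $S$ is a \emph{coideal} if $st\in V$
implies $s,t\in V$, that is, if its complement is an ideal. A
\emph{local morphism} from $S$ to a compact group $\Gamma$ is a continuous map
$\sigma:V\to\Gamma$, defined on an open coideal, such that
$\sigma(st)=\sigma(s)\sigma(t)$ whenever $st\in V$. Reduced products turn local
morphisms into morphisms:
\begin{lemma}\label{lemma:globalize}
Let $p:S\to X$ be a morphism of compact semigroups, $I$ a closed ideal of $X$,
and $\sigma:V\to\Gamma$ a local morphism with $V=S\setminus p^{-1}(I)$. Then
\[
\hat\sigma:S\to X\times_I\Gamma,\qquad
\hat\sigma(s)=\begin{cases}
[p(s),\sigma(s)] & \text{if } s\in V,\\
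[p(s),1] & \text{if } s\notin V,
\end{cases}
\]
is a morphism.
\end{lemma}
\begin{proof}
If $st\in V$, then $\hat\sigma(st)=\hat\sigma(s)\hat\sigma(t)$ because $\sigma$
is a local morphism. If $st\notin V$, then both sides have first coordinate
$p(st)\in I$, and so are equal. The set of $(s,\gamma)\in S\times\Gamma$ with
$s\notin V$ or $\gamma=\sigma(s)$ is closed, and the graph of $\hat\sigma$ is
its image under $(s,\gamma)\mapsto(s,[p(s),\gamma])$. This graph is therefore
compact, and $\hat\sigma$ is continuous.
\end{proof}
In a Clifford semigroup any two elements of the same group $G_e$ divide each
other, so a coideal $V$ is a union of such groups. Lemma \ref{lemma:globalize}
thus applies to every local morphism on a compact Clifford semigroup, with
$p=\pi$ and $I=E\setminus V$.
\begin{lemma}\label{lemma:coideals}
Let $S$ be a compact Clifford monoid. Every open set containing $G_1$ contains
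an open coideal containing $G_1$.
\end{lemma}
\begin{proof}
Let $C$ be the complement of the given open set. Then $SCS$ is a closed ideal
containing $C$. It misses $G_1$, since $\pi(a)\pi(c)\pi(b)=1$ forces
$\pi(c)=1$. Its complement is the required coideal.
\end{proof}
We need two known facts about compact groups, whose short proofs we include in
order to fix the constants. For maps into matrices, $\|\alpha-\beta\|$ denotes
the uniform distance. The \emph{unitary part} of an invertible matrix $A$ is
$A(A^*A)^{-1/2}$. It depends continuously on $A$, and its distance from $A$ is
the largest distance from a singular value of $A$ to $1$.
\begin{lemma}\label{lemma:close}
If $\alpha,\beta:\Gamma\to\Un(n)$ are representations of a compact group and
$\|\alpha-\beta\|\leq\eta<1$, then $\alpha=w\beta w^{-1}$ for a unitary $w$
with $\|w-1\|\leq2\eta$.
\end{lemma}
\begin{proof}
The matrix $A=\int\alpha(y)\beta(y)^{-1}\,dy$ satisfies $\|A-1\|\leq\eta$ and
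$\alpha(x)A=A\beta(x)$. Hence $A$ is invertible and $A^*A$ commutes with
$\beta$. Take for $w$ the unitary part of $A$.
\end{proof}
The \emph{defect} of a matrix-valued map $F$ on a group is
$\sup_{x,y}\|F(xy)-F(x)F(y)\|$. The second fact is the stability theorem of
Grove, Karcher and Ruh \cite{GKR:1974} and Kazhdan \cite{KAZHDAN:1982}; for the
argument below compare \cite{BOT:2013}.
\begin{lemma}\label{lemma:stability}
If $\Gamma$ is a compact group and $F:\Gamma\to\Un(n)$ is continuous with
defect at most $\delta\leq1/100$, then $\|\tau-F\|\leq2\delta$ for some
representation $\tau$.
\end{lemma}
\begin{proof}
Put $F'(x)=\int F(xy)F(y)^*\,dy$ and $\Delta(x,y)=F(xy)-F(x)F(y)$. Then $F'$ is
continuous, $\|F'(x)\|\leq1$, $\|F'-F\|\leq\delta$, $F'(1)=1$ and
$F'(z^{-1})=F'(z)^*$. Expanding the right hand side shows that
\begin{multline*}
F'(xz^{-1})-F'(x)F'(z)^*\\
=\int\Delta(x,y)\Delta(z,y)^*\,dy-(F'(x)-F(x))(F'(z)-F(z))^*.
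\end{multline*}
So $F'$ has defect at most $2\delta^2$, and, taking $z=x$, the singular values
of $F'(x)$ lie in $[1-2\delta^2,1]$. The unitary part $F''$ of $F'$ therefore
has defect at most $8\delta^2\leq\delta/10$, and
$\|F''-F\|\leq\delta+2\delta^2$. Iterating $F\mapsto F''$ gives a sequence
converging uniformly to a representation within $2\delta$ of $F$.
\end{proof}
\begin{proposition}\label{prop:extension}
Let $S$ be a compact Clifford semigroup and $e\in E$. Every irreducible
representation $\rho:G_e\to\Un(n)$ extends to a local morphism
$\sigma:V\to\Un(n)$ with $G_e\subseteq V$.
\end{proposition}
\begin{proof}
The map $s\mapsto es$ is a morphism onto the compact Clifford monoid $eS$, and
is the identity on $G_e$. Local morphisms can be pulled back along it, so we
may assume that $S$ is a monoid and $e=1$. Let $\delta=1/200$.

Extend $\rho$ to a continuous map $S\to M_n(\C)$ by Tietze's theorem. This map
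is invertible on an open set $O\supseteq G_1$, and its unitary part is a
continuous extension $F:O\to\Un(n)$ of $\rho$. The pairs $(s,t)\in O\times O$
such that
\begin{equation}\label{eq:almost}
st\in O\quad\text{and}\quad\|F(st)-F(s)F(t)\|<\delta
\end{equation}
form an open set containing the compact set $G_1\times G_1$. By Lemma
\ref{lemma:coideals} there is an open coideal $V$, with
$G_1\subseteq V\subseteq O$, such that \eqref{eq:almost} holds for all
$s,t\in V$. For $f\in E\cap V$, taking $s=t=f$ gives $\|F(f)-1\|<\delta$, and
hence
\begin{equation}\label{eq:restrict}
\|F(fs)-F(s)\|\leq2\delta\qquad(f\in E\cap V,\ s\in V).
\end{equation}

Let $f\in E\cap V$, so that $G_f\subseteq V$. Lemma \ref{lemma:stability} gives
a representation $\tau_f$ of $G_f$ within $2\delta$ of $F$. By
\eqref{eq:restrict}, the representation $g\mapsto\tau_f(fg)$ of $G_1$ is within
$4\delta$ of $\rho$. By Lemma \ref{lemma:close} it equals $w\rho w^{-1}$ for a
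unitary $w$ with $\|w-1\|\leq8\delta$. The representation
$\sigma_f=w^{-1}\tau_fw$ of $G_f$ then satisfies
\begin{equation}\label{eq:normalized}
\sigma_f(fg)=\rho(g)\quad(g\in G_1),\qquad
\|\sigma_f(s)-F(s)\|\leq18\delta<\tfrac1{10}\quad(s\in G_f).
\end{equation}
Define $\sigma:V\to\Un(n)$ by $\sigma(s)=\sigma_{\pi(s)}(s)$. It extends
$\rho$.

Suppose that $f,f'\in E\cap V$ and $f'f=f'$. Both $\sigma_f$ and
$s\mapsto\sigma_{f'}(f's)$ are representations of $G_f$ sending $fg$ to
$\rho(g)$. By \eqref{eq:restrict} and \eqref{eq:normalized} their distance is
at most $\frac15+2\delta<1$, so they are conjugate by a unitary. This unitary
commutes with $\rho$, and is a scalar by Schur's lemma. Hence
$\sigma(f's)=\sigma(s)$ for all $s\in G_f$. Now if $st\in V$ and
$f'=\pi(st)$, then $f's$ and $f't$ lie in $G_{f'}$ and have product $st$, so
that
\[
\sigma(st)=\sigma(f's)\sigma(f't)=\sigma(s)\sigma(t).
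\]

It remains to prove continuity. Let $(s_i)$ be a net in $V$ converging to
$s\in V$, and put $t_i=s_is^{-1}$ and $f=\pi(s)$. For each $k\geq1$ the net
$(t_i^k)$ converges to $f\in V$. Eventually it lies in $V$, and then
\[
\|\sigma(t_i)^k-F(t_i^k)\|=\|\sigma(t_i^k)-F(t_i^k)\|<\tfrac1{10}.
\]
Since $F(t_i^k)\to F(f)$ and $\|F(f)-1\|<\delta$, every cluster point $z$ of
$(\sigma(t_i))$ satisfies $\|z^k-1\|\leq\frac15$ for all $k\geq1$. All
eigenvalues of the unitary $z$ are therefore $1$, and $z=1$. By compactness of
$\Un(n)$ we conclude that $\sigma(s_i)\sigma(s)^{-1}=\sigma(t_i)\to1$.
\end{proof}
\begin{theorem}\label{theorem:embedding}
Every compact Clifford semigroup $S$ embeds in a product of reduced products
$E\times_I\Un(n)$, where $E$ is the semilattice of idempotents of $S$ and the
$I$ are closed ideals of $E$.
\end{theorem}
\begin{proof}
By compactness it suffices to distinguish any two elements $s\neq t$ by a
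morphism to such a reduced product. If $\pi(s)\neq\pi(t)$, use
$\pi:S\to E\cong E\times_E\Un(1)$. If $s,t\in G_e$, the Peter--Weyl theorem
gives an irreducible representation $\rho$ of $G_e$ with $\rho(s)\neq\rho(t)$.
Extend it to a local morphism $\sigma$ by Proposition \ref{prop:extension}, and
use the morphism $\hat\sigma$ of Lemma \ref{lemma:globalize}.
\end{proof}

\section{Clifford semigroups}
We now prove (iii). For compact groups the standard method (compare
\cite{POGUNTKE:1970,REID:1970}) is to conjugate a representation by a unitary
which commutes with the subgroup but not with a given element. To use it for a
local morphism, we need to know that a closed subsemigroup fixes the same
vectors at all of its idempotents close to $1$.
\begin{lemma}\label{lemma:fixed}
Let $U$ be a closed submonoid of a compact Clifford monoid $S$, and let
$\sigma:V\to\Un(n)$ be a local morphism with $G_1\subseteq V$. There is an open
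coideal $V'$, with $G_1\subseteq V'\subseteq V$, such that every vector fixed
by $\sigma(U\cap G_1)$ is fixed by $\sigma(U\cap V')$.
\end{lemma}
\begin{proof}
For an idempotent $f\in U\cap V$ let $H_f$ be the compact group $U\cap G_f$,
and let $P_f=\int_{H_f}\sigma(u)\,du$ be the orthogonal projection onto the
space of vectors fixed by $\sigma(H_f)$. The set
\[
\{s\in V:\|P_1-\sigma(s)P_1\|<\tfrac12\}\cup(V\setminus U)
\]
is open and contains $G_1$. By Lemma \ref{lemma:coideals} it contains an open
coideal $V'\supseteq G_1$.

Let $f$ be an idempotent of $U\cap V'$. For $h\in H_1$ we have $fh\in H_f$ and
$\sigma(fh)=\sigma(h)$. So the range of $P_f$ lies in that of $P_1$, and
$P_1-P_f=P_1-P_fP_1$ is a projection. Since $H_f\subseteq U\cap V'$,
integrating over $H_f$ shows that this projection has norm at most $\frac12$.
Hence $P_f=P_1$. As $U\cap V'$ is the union of these groups $H_f$, the proof is
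complete.
\end{proof}
\begin{proposition}\label{prop:clifford}
Let $U$ be a non-empty closed subsemigroup of a compact Clifford semigroup $S$.
Each $x\in S\setminus U$ is separated from $U$ by two morphisms to a compact
Clifford semigroup.
\end{proposition}
\begin{proof}
Let $e=\pi(x)$, and note that $\pi(U)=U\cap E$. If $e\notin U$, then
Proposition \ref{prop:commutative} gives two morphisms from $E$ to a compact
semilattice separating $e$ from $U\cap E$. Their composites with $\pi$ separate
$x$ from $U$.

Suppose that $e\in U$. The morphism $s\mapsto es$ fixes $x$ and maps $U$ onto
$eU\subseteq U$. Replacing $S$ and $U$ by $eS$ and $eU$, we may assume that $S$
is a monoid, $1\in U$ and $x\in G_1$. Let $H=U\cap G_1$, and choose a
continuous function on $G_1/H$ taking different values at $H$ and $xH$. As a
vector of the right regular representation $L^2(G_1)$, it is fixed by $H$ and
not by $x$. By the Peter--Weyl theorem $L^2(G_1)$ is a Hilbert sum of
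finite-dimensional irreducible representations. Projecting to a suitable
summand, we find an irreducible $\rho:G_1\to\Un(n)$ and a vector $\xi\in\C^n$
fixed by $\rho(H)$ and not by $\rho(x)$.

By Proposition \ref{prop:extension} and Lemma \ref{lemma:fixed}, $\rho$ extends
to a local morphism $\sigma:V\to\Un(n)$ such that $\sigma(u)\xi=\xi$ for all
$u\in U\cap V$. Let $Q$ be the orthogonal projection of $\C^{n+1}$ onto the
line spanned by $(\xi,1)$, let $r=1-2Q$, and consider the local morphisms
\[
\sigma_1,\sigma_2:V\to\Un(n+1),\qquad
\sigma_1(s)=\sigma(s)\oplus1,\qquad \sigma_2(s)=r\sigma_1(s)r^{-1}.
\]
They agree at $s$ if and only if $\sigma_1(s)$ preserves that line, that is,
if and only if $\sigma(s)\xi=\xi$. Thus they agree on $U\cap V$ and differ at
$x$. The morphisms
$\hat\sigma_1,\hat\sigma_2:S\to E\times_{E\setminus V}\Un(n+1)$ of Lemma
\ref{lemma:globalize} also agree outside $V$, and so separate $x$ from $U$.
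\end{proof}
Together with Lemma \ref{lemma:reduction}, this gives:
\begin{theorem}\label{theorem:clifford}
In the category of compact Clifford semigroups, every monomorphism is regular
and every epimorphism is surjective.\qed
\end{theorem}
\begin{remark}
Theorems \ref{theorem:semilattices} and \ref{theorem:clifford} also hold for
monoids and identity-preserving morphisms. Indeed, two morphisms $S\to T$ which
agree on a submonoid send $1$ to the same idempotent $f$, and are
identity-preserving as morphisms to $fTf$.
\end{remark}

\section{Inverse semigroups}
In this last section we prove (iv). Let $G$ be a non-trivial connected Lie
group with Lie algebra $\mathfrak g$, and fix a left-invariant Riemannian
metric for which $G$ has diameter greater than $1$ (possibly infinite). The
closed ball $B_r$ of radius $r$ about $1$ is a \emph{continuum}, that is,
compact and connected, and $B_rB_{r'}\subseteq B_{r+r'}$.

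Let $M$ be the set of pairs $(K,g)$, where $K\subseteq G$ is a continuum
containing $1$ and $g$. We topologize $M$ using the Hausdorff metric in the
first coordinate, and put
\[
(K,g)(L,h)=(K\cup gL,gh),\qquad (K,g)^{-1}=(g^{-1}K,g^{-1}).
\]
This makes $M$ an inverse monoid with continuous operations, whose idempotents
are the pairs $(K,1)$. The formulas are those of the Birget--Rhodes expansion
of a group \cite{BIRGET_RHODES:1984,SZENDREI:1989}. Compact sets were used in
place of finite ones by Choi \cite{CHOI:2013}, and connected subgraphs of a
Cayley graph by Margolis and Meakin \cite{MARGOLIS_MEAKIN:1989}.

The set $J$ of pairs with $\diam K\geq1$ is a closed ideal of $M$, and the set
$M_1$ of pairs with $\diam K\leq1$ is compact. Let $S_G$ be the inverse monoid
obtained from $M$ by collapsing $J$ to a zero, topologized as the one-point
compactification of $M\setminus J$. The quotient homomorphism $q:M\to S_G$ is
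continuous. It maps $M_1$ onto $S_G$, since $G$ contains a minimizing geodesic
of length $1$ starting at $1$. Therefore
$q\times q:M_1\times M_1\to S_G\times S_G$ is a quotient map, and the
multiplication of $S_G$ is continuous. Thus $S_G$ is a compact metrizable
inverse monoid. We write $E_G$ for its semilattice of idempotents, and call a
continuum \emph{admissible} if it contains $1$ and has diameter less than $1$.

For the next three statements, fix morphisms $\varphi,\psi:S_G\to T$ to an
arbitrary compact semigroup which agree on $E_G$. For admissible $K$ put
$e_K=\varphi(K,1)=\psi(K,1)$, and let $N_K$ be the set of those units of the
compact monoid $e_KTe_K$ which commute with $e_L$ for every admissible
$L\supseteq K$. It is a compact group with identity $e_K$. For $s=(L,g)$ with
$L$ admissible, and $t\in T$, put
\[
\alpha_{L,g}(t)=\varphi(s)\,t\,\varphi(s^{-1}),\quad
\theta_{L,g}(t)=\varphi(s)\,t\,\psi(s^{-1}),\quad
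c(L,g)=\varphi(s)\psi(s^{-1}).
\]
\begin{lemma}\label{lemma:transport}
Let $K$ and $L$ be admissible, and suppose that $gK\subseteq L$. Then:
\begin{enumerate}[(a)]
\item $\alpha_{L,g}$ restricts to a morphism $N_K\to N_L$, which for $g=1$ is
$t\mapsto te_L$;
\item $c(L,g)\in N_L$ and $\varphi(L,g)=c(L,g)\psi(L,g)$;
\item $\theta_{L,g}(t)=\alpha_{L,g}(t)c(L,g)\in N_L$ for all $t\in N_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=(L,g)$, so that $ss^{-1}=(L,1)$ and $s^{-1}s=(g^{-1}L,1)$. Let
$\chi,\chi',\chi''\in\{\varphi,\psi\}$ and $t,t'\in N_K$. Since
$K\subseteq g^{-1}L$, the element $t$ commutes with
$\chi'(s^{-1})\chi'(s)=e_{g^{-1}L}$, and hence
\begin{equation}\label{eq:mixed}
\bigl(\chi(s)t\chi'(s^{-1})\bigr)\bigl(\chi'(s)t'\chi''(s^{-1})\bigr)
=\chi(s)tt'\chi''(s^{-1}).
\end{equation}
Also $\chi(s)e_K=\chi(s)$, so $\chi(s)e_K\chi(s^{-1})=e_L$. It follows that
$\chi(s)t\chi'(s^{-1})$ is a unit of $e_LTe_L$, with inverse
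$\chi'(s)t^{-1}\chi(s^{-1})$. For admissible $L'\supseteq L$ we have
\[
(L',1)s=s(g^{-1}L',1),\qquad (g^{-1}L',1)s^{-1}=s^{-1}(L',1),
\]
and $t$ commutes with $e_{g^{-1}L'}$. So this unit commutes with $e_{L'}$, and
belongs to $N_L$. Now (a), (c) and the first part of (b) follow from
\eqref{eq:mixed} and the equality $c(L,g)=\theta_{L,g}(e_K)$. Finally,
$c(L,g)\psi(s)=\varphi(s)e_{g^{-1}L}=\varphi(s)$.
\end{proof}
\begin{lemma}\label{lemma:local}
Suppose that every Lie algebra homomorphism from $\mathfrak g$ to any
$\mathfrak u(m)$ is zero. Let $L$ be admissible with $1$ in its interior, and
let $\rho:N_L\to\Un(n)$ be a representation. Then $\rho(c(L,g))=1$ for all $g$
sufficiently close to $1$.
\end{lemma}
\begin{proof}
For admissible $K\subseteq L$ let $\rho_K$ be the representation
$t\mapsto\rho(te_L)$ of $N_K$, and let $A_K\subseteq M_n(\C)$ be the linear
span of its image. If $K\subseteq K'\subseteq L$, then
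$\rho_K(t)=\rho_{K'}(te_{K'})$, so $A_K\subseteq A_{K'}$. By finite
dimensionality, $A_{B_r}$ is the same space $A$ for all sufficiently small
$r>0$. Choose $r>0$ such that $B_{4r}\subseteq L$ and
$A_{B_r}=A_{B_{2r}}=A$, and put $B=B_r$ and $K=B_{2r}$. We equip $A$ with the
Hilbert--Schmidt inner product.

For $g\in B$ we have $gK\subseteq L$. The map
$(g,t)\mapsto\rho(\alpha_{L,g}(t))$ is continuous on $B\times N_K$, and
$\rho\alpha_{L,1}=\rho_K$. By compactness of $N_K$ and Lemma \ref{lemma:close},
there is a neighbourhood $O\subseteq B$ of $1$ such that, for each $g\in O$, we
have $\rho\alpha_{L,g}=w_g\rho_Kw_g^{-1}$ on $N_K$ for some unitary $w_g$.
Define a linear isometry $\Theta_g:A\to M_n(\C)$ by
$\Theta_g(X)=w_gXw_g^{-1}\rho(c(L,g))$. By Lemma \ref{lemma:transport} (c),
\begin{equation}\label{eq:Theta}
\Theta_g(\rho_K(t))=\rho(\theta_{L,g}(t))\qquad(g\in O,\ t\in N_K).
\end{equation}
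Since the matrices $\rho_K(t)$ span $A$, this shows that $\Theta_g$ is
independent of the choice of $w_g$ and depends continuously on $g$.

Let $h\in O$ and $t\in N_B$. As $hB\subseteq K$, the element
$t'=\theta_{K,h}(t)$ lies in $N_K$. In $S_G$ we have
$(L,h)(K,1)=(L,h)=(L,1)(K,h)$, which gives
\[
\theta_{L,h}(te_K)=\theta_{L,h}(t)=t'e_L.
\]
Together with \eqref{eq:Theta} and $\rho_B(t)=\rho_K(te_K)$, this yields
\begin{equation}\label{eq:Theta2}
\Theta_h(\rho_B(t))=\rho(\theta_{L,h}(t))=\rho_K(t').
\end{equation}
The matrices $\rho_B(t)$ also span $A$, so $\Theta_h$ maps $A$ into itself and
is a unitary operator on $A$. If moreover $g$ and $gh$ lie in $O$, then
$(L,g)(K,h)=(L,gh)$, and so $\theta_{L,g}(t')=\theta_{L,gh}(t)$. By
\eqref{eq:Theta} and \eqref{eq:Theta2},
\[
\Theta_g\Theta_h(\rho_B(t))=\rho(\theta_{L,g}(t'))
=\rho(\theta_{L,gh}(t))=\Theta_{gh}(\rho_B(t)).
\]
Thus $\Theta$ is a continuous local homomorphism from $G$ to the unitary group
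of $A$. Near $1$, a continuous local homomorphism of Lie groups is smooth and
is determined by the induced homomorphism of Lie algebras. The latter is zero
by assumption, so $\Theta_g$ is the identity for $g$ close to $1$. For such $g$
we have $\rho(c(L,g))=\Theta_g(1)=1$.
\end{proof}
\begin{proposition}\label{prop:rigid}
If every Lie algebra homomorphism from $\mathfrak g$ to any $\mathfrak u(m)$ is
zero, then $\varphi=\psi$.
\end{proposition}
\begin{proof}
Let $L$ be admissible, $\rho$ a representation of $N_L$, and $k$ an interior
point of $L$. Then $k^{-1}L$ is admissible and has $1$ in its interior. For
$h\in k^{-1}L$ we have $(L,kh)=(L,k)(k^{-1}L,h)$, and so by Lemma
\ref{lemma:transport}
\[
c(L,kh)=\theta_{L,k}\bigl(c(k^{-1}L,h)\bigr)
=\alpha_{L,k}\bigl(c(k^{-1}L,h)\bigr)\,c(L,k).
\]
Applying Lemma \ref{lemma:local} to the representation $\rho\alpha_{L,k}$ of
$N_{k^{-1}L}$, we find that $\rho(c(L,kh))=\rho(c(L,k))$ for $h$ close to $1$.
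Hence $k\mapsto\rho(c(L,k))$ is locally constant on the interior of $L$.

Now let $K$ be admissible and $g\in K$. For small $\varepsilon>0$ the continuum
$L=KB_\varepsilon$ is admissible and contains $K$ in its interior. Since $K$ is
connected, $\rho(c(L,g))=\rho(c(L,1))=1$ for every representation $\rho$ of
$N_L$. By the Peter--Weyl theorem $c(L,g)=e_L$, and so
$\varphi(L,g)=\psi(L,g)$ by Lemma \ref{lemma:transport} (b). Letting
$\varepsilon\to0$ gives $\varphi(K,g)=\psi(K,g)$. The only other element of
$S_G$ is the zero, which lies in $E_G$.
\end{proof}
\begin{theorem}\label{theorem:inverse}
For a non-trivial connected Lie group $G$, the following are equivalent:
\begin{enumerate}[(a)]
\item the inclusion $E_G\to S_G$ is an epimorphism of compact semigroups;
\item the inclusion $E_G\to S_G$ is an epimorphism of compact inverse
semigroups;
\item every Lie algebra homomorphism from $\mathfrak g$ to any
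$\mathfrak u(n)$ is zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:rigid} says that (c) implies (a), and (a) clearly implies
(b). Suppose that (c) fails. Integrating a non-zero homomorphism
$\mathfrak g\to\mathfrak u(n)$, we obtain $0<\varepsilon<1$ and a continuous
map $\lambda:B_\varepsilon\to\Un(n)$, not constant on any neighbourhood of $1$,
with $\lambda(gh)=\lambda(g)\lambda(h)$ whenever $g,h,gh\in B_\varepsilon$. The
set $V$ of pairs $(K,g)$ with $\diam K<\varepsilon$ is an open coideal of
$S_G$. The maps $(K,g)\mapsto\lambda(g)$ and $(K,g)\mapsto1$ are distinct local
morphisms on $V$ which agree on idempotents. Lemma \ref{lemma:globalize}, with
$p$ the identity, turns them into distinct morphisms from $S_G$ to the compact
inverse semigroup $S_G\times_{S_G\setminus V}\Un(n)$ which agree on $E_G$. So
(b) fails.
\end{proof}
\begin{corollary}\label{corollary:example}
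There is an epimorphism of compact semigroups from a compact Lawson semilattice
to a non-commutative compact metrizable inverse monoid. In particular, the
category of compact inverse semigroups has non-surjective epimorphisms.
\end{corollary}
\begin{proof}
Take $G=\mathrm{SL}_2(\R)$. Its Lie algebra is simple and contains non-zero
elements $X,Y$ with $[X,Y]=2Y$. The adjoint action of an element of
$\mathfrak u(n)$ has purely imaginary eigenvalues. So a homomorphism
$\mathfrak g\to\mathfrak u(n)$ kills $Y$, and is zero. By Theorem
\ref{theorem:inverse}, $E_G\to S_G$ is an epimorphism.

Choose $s=(K,g)$ with $g\neq1$ and with $K$ admissible and so small that it
contains no non-trivial subgroup. Then $g^{-1}K\neq K$, that is,
$s^{-1}s\neq ss^{-1}$. Finally, small Hausdorff balls about a non-zero
idempotent, and the sets $\{0\}\cup\{(K,1):1-\varepsilon<\diam K<1\}$, are
subsemilattices of $E_G$ forming neighbourhood bases. Hence $E_G$ is a Lawson
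semilattice by \cite{LAWSON:1969}.
\end{proof}
\begin{remark}
Corollary \ref{corollary:example} shows that two theorems of Isbell
\cite{ISBELL:1966} also fail for compact semigroups. The first says that an
epimorphism with commutative domain has commutative codomain. The second is the
zigzag theorem. In Stenstr\"om's form \cite{STENSTROM:1971}, it says that an
element $x$ of a monoid $S$ cannot be separated from a submonoid $U$ exactly
when $(x,1)$ and $(1,x)$ are identified by the equivalence relation on
$S\times S$ generated by $(av,b)\sim(a,vb)$, $v\in U$. No element of $S_G$ can
be separated from $E_G$ when $G=\mathrm{SL}_2(\R)$. Yet by Lemma
\ref{lemma:balanced}, even the closed equivalence relation generated by these
pairs identifies $(x,1)$ with $(1,x)$ only when $x\in E_G$.
\end{remark}

\end{document}
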